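\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Rev}{Rev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{OQ}[theorem]{Open Question}

\title{Tight Communication Bounds for Revenue-Optimal Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much randomized communication a seller needs in order to sell $n$ items to one strategic buyer. In the model of Rubinstein and Zhao~\cite{RZ21}, we show that every truthful mechanism can be run as an incentive compatible protocol with $O(n)$ expected bits for an additive or unit-demand buyer, and $O(2^n)$ for an arbitrary buyer. This improves their bounds of $O(n\log n)$ and $O(n2^n)$, and removes their assumption that values are bounded.

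We prove matching lower bounds for every approximation ratio. The fraction of the optimal revenue that can be guaranteed with $C\ge2$ expected bits is $\Theta(\min\{1,C/n\})$ for additive and unit-demand buyers, and $\Theta(\min\{1,C/2^n\})$ for submodular buyers and all larger classes. For gross substitutes we raise the lower bound from $2^{\Omega(n^{1/3})}$ to $\Omega(2^n/n)$.

Finally, we answer the open question of~\cite{RZ21}. For a unit-demand buyer with \emph{independent} items, exact revenue optimality takes $\Theta(n)$ bits, although polylogarithmically many were known to suffice for any constant fraction below one.
\end{abstract}

\section{Introduction}

A monopolist has $n$ items and faces one risk-neutral buyer, whose valuation is drawn from a known prior. Her revenue-optimal mechanism can be very complicated: with only two independent items it may have to offer uncountably many lotteries~\cite{DDT17}. The deterministic communication complexity of a mechanism is the logarithm of its menu size~\cite{BGN17}, so no finite deterministic protocol runs such a mechanism.

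Rubinstein and Zhao~\cite{RZ21} discovered that randomization removes this obstacle. They defined \emph{incentive compatible (IC) auction protocols}, in which the buyer's messages are interleaved with public coin tosses and the buyer must prefer to follow the protocol. They showed that, for bounded valuations, every truthful mechanism has such a protocol with finite expected length, and they proved lower bounds by a counting argument. Their upper and lower bounds differ by a logarithmic factor for unit-demand buyers, polynomially for XOS buyers, and superpolynomially for gross substitutes and submodular buyers. For exactly optimal revenue from a unit-demand buyer with independent items the gap is exponential, and they posed this case as an open question.

In this paper we close these gaps, except for a factor of $n$ for gross substitutes. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
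\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Valuations & Lower bound~\cite{RZ21} & Upper bound~\cite{RZ21} & This paper\\
\hline
unit-demand & $\Omega(n)$ & $O(n\log n)$ & $\Theta(n)$\\
matroid rank & $2^{\Omega(n^{1/3})}$ & $O(n2^n)$ & $\Omega(2^n/n^{3/2})$, $O(2^n)$\\
gross substitutes & $2^{\Omega(n^{1/3})}$ & $O(n2^n)$ & $\Omega(2^n/n)$, $O(2^n)$\\
submodular & $2^{\Omega(n^{1/3})}$ & $O(n2^n)$ & $\Theta(2^n)$\\
XOS and beyond & $2^{\Omega(n)}$ & $O(n2^n)$ & $\Theta(2^n)$\\
\hline
independent unit-demand & open & $O(n\log n)$ & $\Theta(n)$\\
\hline
\end{tabular}
\caption{Expected communication of IC auction protocols. All upper bounds achieve the optimal revenue. The lower bounds hold for any constant fraction of it, except in the last row, which concerns exact optimality. For additive buyers we also obtain $\Theta(n)$.}
\label{tab}
\end{table}

\subsection*{Remarks on the model}

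We use the model of~\cite{RZ21}, recalled in Section~\ref{sec:model}. The seller is not strategic, payments are non-negative, and individual rationality is required in expectation. Unless we say otherwise, communication is measured as in their definition: in expectation over the coins, for a worst-case buyer. Their lower bounds also hold \emph{ex ante}, that is, when the length is averaged over the prior too. We treat that measure in Section~\ref{sec:exante}. We consider only exact incentive compatibility.

\subsection*{Optimal IC auction protocols}

Our first result improves the main theorem of~\cite{RZ21}.

\begin{thm*}[See Theorems~\ref{thm:additive} and~\ref{thm:general}]
Every truthful mechanism can be turned into an IC auction protocol that gives each type the same expected value and payment. The expected communication is at most $2n+4$ bits for additive valuations, $4n+O(\log n)$ for unit-demand valuations, and $4\cdot2^n+n$ for arbitrary valuations. The valuations need not be bounded.
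\end{thm*}

\subsection*{Matching lower bounds}

A seller who is content with a $\rho$ fraction of the revenue has a crude way to save communication: run the optimal protocol with probability $\rho$, and otherwise sell nothing. In the worst case over priors she can do no better, up to a constant factor, for any $\rho$.

\begin{thm*}[See Theorem~\ref{thm:tradeoff}]
Let $d=n$ for additive or unit-demand valuations, $d=2^n/n^{3/2}$ for matroid rank, $d=2^n/n$ for gross substitutes, and $d=2^n$ for submodular valuations. In each case there is a prior on which every IC auction protocol with expected communication $C$ earns an $O(C/d)$ fraction of the optimal revenue.
\end{thm*}

For exactly optimal revenue, the same $\Omega(d)$ bounds hold ex ante. We also prove an ex ante bound of $2^{\Omega(n)}$ for any constant approximation with matroid rank valuations (Theorem~\ref{thm:exante}).

\subsection*{Unit-demand buyers with independent items}

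For a unit-demand buyer with independent items and any constant $\varepsilon>0$, a $1-\varepsilon$ fraction of the revenue can be obtained with $\mathrm{polylog}(n)$ bits~\cite[Theorem~5.1]{RZ21}. Open Question~1.2 of that paper asks what happens at $\varepsilon=0$. We show that independence then gives no asymptotic savings.

\begin{thm*}[See Theorem~\ref{thm:independent}]
There is a product prior over unit-demand valuations for which every revenue-optimal IC auction protocol has expected communication $\Omega(n)$.
\end{thm*}

Without incentive constraints on the protocol, $O(\log n)$ bits suffice~\cite[Theorem~A.1]{RZ21}. So the exponential gap between implementing and incentivizing an optimal auction, in the sense of Fadel and Segal~\cite{FS09}, occurs for product priors as well. Our prior uses numbers of very high precision, and the types that must talk for a long time are rare. We leave the following open.

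\begin{OQ}
What is the \emph{ex ante} communication complexity of exact revenue maximization for a unit-demand buyer with independent items? Where between $2^n/n$ and $2^n$ does the complexity for gross substitutes lie?
\end{OQ}

\subsection*{Technical highlights: using a single digit}

In the protocol of~\cite{RZ21}, the buyer streams the binary digits of his $n$ allocation probabilities until each has been separated from a random threshold. Waiting for all $n$ comparisons takes about $\log n$ rounds. We keep the streaming and drop the threshold. After each round we stop with probability $1/2$ and allocate according to \emph{that round's digits alone}. The $r$-th digit is used with probability $2^{-r}$, which is its weight in the binary expansion, and the expected number of rounds is two. To handle unbounded payments, we expand them along the harmonic series.

\subsection*{Technical highlights: short protocols have few price scales}

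Most of a short protocol takes place in the top few levels of its tree. We show that each node or edge there accounts for revenue at essentially one order of magnitude. So if the seller must collect substantial payments at $N$ different orders of magnitude, she needs $\Omega(\log N)$ bits. For correlated priors, error-correcting codes supply such instances.

The difficulty with independent items is to make the optimal mechanism behave this way. A product prior that contains a buyer interested in a large set also contains buyers interested in each of its single items, and selling single items to them destroys the revenue at all larger scales. We prevent this with a prior that has three layers.
\begin{itemize}
\item Very rare, very high values make it costly to allocate any one item with large probability. In effect they cap most allocation probabilities at $\Theta(1/n)$.
\item Values in $\{0,1\}$ force the seller to offer every set of $r=\Theta(n)$ items, each at its cap, with no surcharge.
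\item Tiny bonuses at $2^{\Omega(n)}$ scales are placed on sets of size $2r$ with pairwise intersections smaller than $r$. Because of the second layer, the surcharges for these sets do not compete with each other, and an optimal seller has to collect all of them.
\end{itemize}

\subsection*{Related work}

The closest work is~\cite{RZ21}, and we know of no later improvement to the bounds in Table~\ref{tab}. From that paper we take the model, the streaming of digits with infeasible messages forbidden, and the observation that streaming is IC when the buyer learns nothing except that the protocol continues. Section~\ref{sec:exante} refines its counting argument. Sampling from binary digits with a geometrically distributed index is classical; see Knuth and Yao~\cite{KY76}.

Priors with geometrically growing scales were used by Briest, Chawla, Kleinberg and Weinberg~\cite{BCKW10} and by Hart and Nisan~\cite{HN19} to separate simple from optimal mechanisms. Lemma~\ref{lem:scales} can be seen as an analogue, for protocols, of Hart and Nisan's bound on the revenue of a small menu. Our valuations come from known constructions: the codes of Graham and Sloane~\cite{GS80}, matroids defined by sets with small pairwise intersections~\cite{BH18,BKSYY22}, and gross substitutes valuations perturbed on a code, as in Hajek~\cite{Haj07}.

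For a unit-demand buyer with independent items, Chen et al.~\cite{CDOPSY15} showed that the optimal menu can have exponential size. This bounds deterministic communication, but large menus can have short randomized protocols. Indeed the polylogarithmic protocol of~\cite{RZ21} runs the large symmetric menus of Kothari et al.~\cite{KMSSW19}. Liu, Liu and Wang~\cite{LLW26} recently used a rare high value to put a price on the largest allocation probability, together with a stability argument, to prove $\#$P-hardness results for additive buyers. They relate that device to~\cite{KMSSW19}. The first layer of our product prior is the same device.

\section{Model and definitions}\label{sec:model}

A \emph{lottery} $q$ is a distribution over bundles, and $v(q)$ is its expected value under the valuation $v$. A \emph{truthful mechanism} assigns to each type a \emph{menu line} $(q,P)$ with $P\ge0$. Each type must weakly prefer his own line to all other lines and to the \emph{null line}, which allocates nothing and charges nothing. We always include the null line in the menu. $\Rev(\D)$ is the supremum of the revenues of truthful mechanisms on the prior $\D$. Logarithms are in base two.

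\begin{definition}[Auction protocols~\cite{RZ21}]
An \emph{auction protocol} is a binary tree, possibly infinite. Each internal node belongs to the Buyer, who picks a child, or to Chance, which picks a child with specified probabilities. Each leaf carries a bundle and a non-negative payment. A \emph{strategy} picks a child at every Buyer's node, and each type has a suggested strategy. The protocol is \emph{IC} if
\begin{itemize}
\item every strategy reaches a leaf with probability one;
\item some strategy, the \emph{null strategy}, gets nothing and pays nothing; and
\item each type's suggested strategy maximizes his expected utility.
\end{itemize}
The \emph{expected communication} is the supremum over strategies of the expected depth of the leaf reached. The \emph{ex ante communication} is the expected depth when the type is drawn from the prior and plays his suggested strategy.
\end{definition}

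\subsection{Valuation classes}

Given item values $v_i\ge0$, an \emph{additive} valuation is $v(S)=\sum_{i\in S}v_i$ and a \emph{unit-demand} valuation is $v(S)=\max_{i\in S}v_i$. A \emph{matroid rank} valuation assigns to $S$ the largest total value of a subset of $S$ that is independent in a given matroid. A monotone valuation is \emph{submodular} if $v(Si)+v(Sj)\ge v(Sij)+v(S)$ for distinct $i,j\notin S$, where $Si$ stands for $S\cup\{i\}$. By a theorem of Reijnierse, van Gellekom and Potters~\cite{RGP02}, it is \emph{gross substitutes} if and only if it is submodular and, for all $S$ and distinct $i,j,k\notin S$,
\begin{equation}\label{eq:triple}
v(Sij)+v(Sk)\le\max\{v(Sik)+v(Sj),\ v(Sjk)+v(Si)\}.
\end{equation}
Matroid rank valuations are gross substitutes, and submodular valuations are XOS and subadditive.

\subsection{Cutting a protocol at depth $k$}\label{sec:cut}

The \emph{weight} $\omega_z$ of a node $z$ is the product of the Chance probabilities on the path to $z$. We ignore nodes of weight zero. A strategy is \emph{consistent} with $z$ if it makes all the Buyer's choices on this path. It then reaches $z$ with probability $\omega_z$, and otherwise it never does.

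For $k\ge1$, the \emph{frontier} $Z$ consists of the nodes at depth $k$ and the leaves at smaller depth, so $|Z|\le2^k$. A frontier node is \emph{open} if it is not a leaf. We use two facts.
\begin{description}
\item[(F1)] A strategy of expected depth at most $C$ reaches an open node with probability at most $C/k$. This is Markov's inequality.
\item[(F2)] In an IC protocol, if a type's suggested strategy is consistent with $z$, then its continuation from $z$ has finite expected payment and is optimal for him in the subtree of $z$. Otherwise he could improve his overall utility.
\end{description}

\section{A linear protocol for an additive buyer}

For an additive buyer we identify a lottery with its vector of marginals $q\in[0,1]^n$.

\begin{theorem}\label{thm:additive}
For every truthful mechanism $\cM$ for an additive buyer, there is an IC auction protocol that gives every type the same expected allocation and payment, and has expected communication at most $2n+4$.
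\end{theorem}

\begin{proof}
We encode each menu line $(q,P)$ as an infinite sequence of messages $(y_r,b_r)_{r\ge1}$.

\paragraph{Encoding a line}
Let $Y=\{0,1\}^n$. Using binary expansions, fix $y_1,y_2,\ldots\in Y$ with
\begin{equation}\label{eq:digits}
q=\sum_{r\ge1}2^{-r}y_r .
\end{equation}
Define the bits $b_r$ greedily: $b_r=1$ if and only if $\sum_{t<r}b_t/t+1/r\le P$. The partial sums of $\sum_t b_t/t$ never exceed $P$, and
\begin{equation}\label{eq:greedy}
b_r=0\quad\Longrightarrow\quad P<\sum_{t\le r}\frac{b_t}{t}+\frac1r .
\end{equation}
Since the harmonic series diverges, infinitely many $b_r$ are zero. Hence $P=\sum_r b_r/r$.

\paragraph{The protocol}
In round $r$ the Buyer sends a message $(y_r,b_r)\in Y\times\{0,1\}$. His first $r$ messages must be a prefix of the encoding of some menu line; all other branches are deleted from the tree. Then Chance tosses a fair coin. On heads the protocol ends, and the Buyer receives $y_r$ and pays $2^rb_r/r$. On tails it continues. Each type's suggested strategy is to send the encoding of his line in $\cM$.

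\paragraph{IC}
Every strategy ends in round $r$ with probability $2^{-r}$. Its outcome is determined by the sequence $(\hat y_r,\hat b_r)$ that it sends when all coins are tails. Its expected allocation and payment are
\[
\hat q=\sum_r2^{-r}\hat y_r,\qquad \hat P=\sum_r\hat b_r/r .
\]
Thus the suggested strategies reproduce $\cM$, and the encoding of the null line is a null strategy.

An arbitrary strategy need not encode a line, since only its finite prefixes are constrained. If $\hat P=\infty$, no type wants to use it. Otherwise $\hat b_r=0$ for infinitely many $r$. For such an $r$, take a line $(q',P')$ whose encoding starts with the same $r$ messages. Then $\|q'-\hat q\|_\infty\le2^{-r}$, and $P'<\hat P+1/r$ by~\eqref{eq:greedy}. The value of a fixed type $v$ is linear in the allocation, so
\[
v(\hat q)-\hat P\le v(q')-P'+o(1)\qquad\text{as }r\to\infty .
\]
By truthfulness, $v(q')-P'$ is at most the utility of his own line. So the suggested strategy is optimal.

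\paragraph{Communication complexity}
A round uses at most $n+1$ bits from the Buyer and one coin. The expected number of rounds is two.
\end{proof}

\section{A protocol for general valuations}

\begin{theorem}\label{thm:general}
Let $\cM$ be a truthful mechanism, for arbitrary valuations, whose lotteries are supported on a set of $B$ bundles that includes the empty bundle. There is an IC auction protocol that gives every type the same lottery and expected payment, and has expected communication at most $4B+\lceil\log B\rceil$.
\end{theorem}

\begin{proof}
View a lottery as a probability vector in $\R^B$. Let $Y$ be the set of probability vectors whose entries are multiples of $1/B$. Then $|Y|=\binom{2B-1}{B-1}\le2^{2B-2}$.

Every probability vector $q$ satisfies $\sum_i\lfloor2Bq_i\rfloor\ge B$, so some $y\in Y$ has $y\le2q$ in every coordinate. Then $q=\frac12y+\frac12q'$, where $q'=2q-y$ is again a probability vector. Repeating this step gives an expansion~\eqref{eq:digits} with digits in $Y$.

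Run the protocol of Theorem~\ref{thm:additive} with these digits. When it stops in round $r$, Chance samples a bundle from $y_r$ using a tree of depth at most $\lceil\log B\rceil$. Every valuation is linear in the probability vector, so the proof of IC is unchanged. A round uses at most $2B$ bits, including the payment bit and the coin.
\end{proof}

In general $B\le2^n$. For a unit-demand buyer we may take $B=n+1$: replace each bundle given to a type by his favorite item in it. This preserves his value and does not raise the value of his line to anyone else.

\begin{corollary}\label{cor:thin}
For every $\rho\in(0,1]$, a $\rho$ fraction of the revenue of any truthful mechanism is obtained by an IC auction protocol with expected communication $1+O(\rho n)$ for additive or unit-demand valuations, and $1+O(\rho2^n)$ in general.
\end{corollary}

\begin{proof}
Add a node of Chance at the root. With probability $1-\rho$ it leads to a leaf with no allocation and no payment.
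\end{proof}

\section{Communication lower bounds for every approximation ratio}\label{sec:tradeoff}

Throughout the lower bounds, $n$ is sufficiently large.

\subsection{Combinatorial designs}

The first lemma is the Gilbert--Varshamov bound. The second is a special case of constructions in~\cite{BH18,BKSYY22}. We include the short proofs.

\begin{lemma}\label{lem:code}
For every $m$ there is a set $\X_m\subseteq[4]^m$ of $\lceil e^{m/8}\rceil$ words, any two of which agree in fewer than $m/2$ coordinates.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a fixed word agrees in at least $m/2$ coordinates with at most an $e^{-m/8}$ fraction of all words. Choose words greedily.
\end{proof}

Given $m$ disjoint groups of four objects, a word $x\in\X_m$ \emph{selects} one object from each group.

\begin{lemma}\label{lem:matroid}
Let $b<r$, and let $\F$ be a family of $r$-subsets of $[n]$ whose pairwise intersections have size at most $2b-r$. For every $\F'\subseteq\F$, the sets $I$ with $|I|\le r$ and $|I\cap A|\le b$ for all $A\in\F'$ are the independent sets of a matroid. Members of $\F'$ have rank $b$, and members of $\F\setminus\F'$ have rank $r$.
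\end{lemma}

\begin{proof}
Let $I,J$ be independent with $|I|<|J|$. At most one $A\in\F'$ has $|I\cap A|=b$, since two would give $|I|\ge2b-(2b-r)=r$. If there is none, any element of $J\setminus I$ can be added to $I$. If there is one, then $|J\setminus A|\ge|J|-b>|I\setminus A|$, and an element of $J\setminus(A\cup I)$ can be added. The ranks follow from $2b-r\le b$.
\end{proof}

\begin{definition}
An \emph{$(N,H,\gamma)$-design} consists of monotone valuations $v_1,\dots,v_N$, lotteries $q_1,\dots,q_N$, a set function $f\ge0$, and a number $h\in[\gamma,H]$, such that for all $i\ne j$,
\[
f\le v_j\le f+1,\qquad v_j([n])=H,\qquad v_j(q_j)=h,\qquad v_j(q_i)\le h-\gamma .
\]
\end{definition}

The common part $f$ may be much larger than the differences between the valuations. Our bounds will be almost insensitive to its size, which is what lets us use nearly all $2^n$ bundles.

\begin{lemma}\label{lem:designs}
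There are designs with the following valuations and parameters.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llccc}
& valuations & $\log N$ & $H$ & $\gamma$\\ \hline
(a) & additive, or unit-demand & $\Omega(n)$ & $1$ & $1/2$\\
(b) & submodular & $\Omega(2^n)$ & $n(n+1)$ & $1/2$\\
(c) & gross substitutes & $\Omega(2^n/n)$ & $n(n+1)$ & $1/2$\\
(d) & matroid rank & $\Omega(2^n/n^{3/2})$ & $\lfloor n/2\rfloor$ & $1/2$\\
(e) & matroid rank & $2^{\Omega(n)}$ & $1$ & $1/10$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Each design is indexed by the words $x\in\X_m$ for some $m$, so $\log N=\Theta(m)$.

(a) Form $m=\lfloor n/4\rfloor$ groups of four items, and let $A_x$ be the set selected by $x$. Take $f=0$ and $h=1$. In the additive case, $v_x(S)=|S\cap A_x|/m$ and $q_x$ allocates $A_x$. In the unit-demand case, $v_x(S)=\one[S\cap A_x\ne\emptyset]$ and $q_x$ allocates a uniformly random item of $A_x$.

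In the other cases the objects are bundles. We start from a family $\F$ of bundles and discard $O(n)$ of them, so that $\emptyset,[n]\notin\F$ and $\F$ splits into $m$ groups, each consisting of four bundles of equal size. Let $q_x$ be uniform over the $m$ bundles selected by $x$, and let $\F_x$ consist of the $3m$ bundles \emph{not} selected. For $y\ne x$, the lottery $q_y$ lands in $\F_x$ with probability more than $1/2$. In (b)--(d) we put
\[
v_x(S)=\psi(|S|)-\one[S\in\F_x],\qquad f(S)=\psi(|S|)-\one[S\in\F]
\]
for a suitable $\psi$. Then $v_x(q_x)$ does not depend on $x$, and we can take $H=\psi(n)$ and $\gamma=1/2$. It remains to check membership in each class.

(b) Start from all bundles, and let $\psi(t)=t(2n+1-t)$. On $\{0,\dots,n\}$ its increments are at least $2$, and each is $2$ less than the previous one. So $v_x$ is monotone and submodular.

(c) Use the same $\psi$. Classify bundles by $\sum_{i\in S}i$ modulo $2n+1$, and start from the largest class. Two bundles in one class have Hamming distance at least $3$. Each of $Sik,Sj$ is at distance $1$ or $2$ from each of $Sjk,Si$. So at least one of the two sums on the right of~\eqref{eq:triple} involves no member of $\F$. That sum equals $\psi(|S|+2)+\psi(|S|+1)$, which is at least the left side.

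(d) Let $r=\lfloor n/2\rfloor$ and $\psi(t)=\min\{t,r\}$. Classify the $r$-sets as in (c) and start from the largest class. It has $\Omega(2^n/n^{3/2})$ members, with pairwise intersections at most $r-2$. Apply Lemma~\ref{lem:matroid} with $b=r-1$ and $\F'=\F_x$. Every set of size greater than $r$ contains an $r$-set outside $\F$, so the rank function is $v_x$.

(e) Let $r=\lfloor n/4\rfloor$ and start from the $2^{\Omega(n)}$ sets of size $r$ constructed in (a). Their pairwise intersections are smaller than $r/2$. Apply Lemma~\ref{lem:matroid} with $b=\lceil3r/4\rceil$ and $\F'=\F_x$, and let $v_x$ be the rank function divided by $r$. Take $f=0$ and $h=1$. The gap is at least $(r-b)/(2r)\ge1/10$.
\end{proof}

\subsection{The tradeoff between revenue and communication}

\begin{lemma}\label{lem:scales}
Given an $(N,H,\gamma)$-design, let $\D$ give probability $2^{-j}$ to the type $2^jv_j$ for $j\in[N]$, and the remaining probability to the zero valuation. Then $\Rev(\D)\ge\gamma N$. For every $k\ge1$, an IC auction protocol with expected communication $C$ has revenue at most
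\[
4H2^k+2NC/k .
\]
\end{lemma}

\begin{proof}
Offer $q_j$ at price $\gamma2^j$. Type $j$ gets utility $2^j(h-\gamma)\ge0$ from his own line, and no other lottery is worth more than this to him even for free. So $\Rev(\D)\ge\gamma N$.

Now fix a protocol, let $P_j$ be the expected payment of type $j$, and cut the protocol at depth $k$. For $z\in Z$, let $J_z$ be the set of $j$ whose suggested strategy is consistent with $z$. For $j\in J_z$, let $q_j^z$ and $2^jx_j^z$ be his lottery and expected payment conditioned on reaching $z$. The zero type pays nothing, so the revenue is
\[
\sum_j2^{-j}P_j=\sum_{z\in Z}\omega_z\sum_{j\in J_z}x_j^z .
\]

Fix $z$ with $J_z\neq\emptyset$, and let $i<j$ be consecutive elements of $J_z$. By (F2), type $j$ does not gain by continuing from $z$ as type $i$ does. Hence
\[
x_j^z\le2^{i-j}x_i^z+v_j(q_j^z)-v_j(q_i^z)
\le\tfrac12x_i^z+f(q_j^z)-f(q_i^z)+\one[z\text{ open}] .
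\]
The second step uses $0\le v_j-f\le1$, and $q_i^z=q_j^z$ when $z$ is a leaf. Sum over consecutive pairs. The terms with $f$ telescope to at most $H$. Writing $j_0=\min J_z$, we get
\[
\tfrac12\sum_{j\in J_z}x_j^z\le x_{j_0}^z+H+|J_z|\cdot\one[z\text{ open}] .
\]
Payments are non-negative and type $j_0$ has non-negative utility, so $\omega_zx_{j_0}^z\le2^{-j_0}P_{j_0}\le H$. Therefore the revenue is at most
\[
4H|Z|+2\sum_{z\text{ open}}\omega_z|J_z| .
\]
The last sum is $\sum_j\Pr[\text{type $j$ reaches an open node}]$, which is at most $NC/k$ by (F1).
\end{proof}

\begin{theorem}\label{thm:tradeoff}
Let $d=n$ for additive or unit-demand valuations, $d=2^n/n^{3/2}$ for matroid rank, $d=2^n/n$ for gross substitutes, and $d=2^n$ for submodular valuations. In each case there is a finitely supported prior $\D$ on which every IC auction protocol with expected communication $C$ has revenue $O(C/d)\cdot\Rev(\D)$.
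\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:scales} to the appropriate design among (a)--(d), with $k=\lfloor\frac12\log N\rfloor=\Omega(d)$. The protocol earns at most an $8H/\sqrt N+4C/k$ fraction of $\Rev(\D)$. Since $H\le n(n+1)$ and $N\ge2^{\Omega(n)}$, the first term is at most $1/k$. If $C<1$, the root is a leaf and the revenue is zero. Otherwise the fraction is at most $5C/k$.
\end{proof}

Together with Corollary~\ref{cor:thin}, this shows that the fraction guaranteed by $C\ge2$ bits is $\Theta(\min\{1,C/n\})$ for additive and unit-demand valuations. It is $\Theta(\min\{1,C/2^n\})$ for every class that contains the submodular valuations.

\section{Communication lower bounds in ex ante expectation}\label{sec:exante}

The prior of Lemma~\ref{lem:scales} has constant entropy, so it gives no ex ante bound. For that measure we combine our designs with the approach of~\cite{RZ21}: give the types random scales from an equal-revenue distribution, and count protocols.

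\begin{theorem}\label{thm:exante}
For each class in Theorem~\ref{thm:tradeoff}, there is a prior on which revenue-optimal IC auction protocols need ex ante communication $\Omega(d)$. For every constant $\rho>0$, there is a prior over matroid rank valuations on which a $\rho$ fraction of the optimal revenue needs ex ante communication $2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
Fix a constant integer $\ell\ge2$ and a constant $\varepsilon>0$. Take a design from Lemma~\ref{lem:designs} and let $k=\lfloor\frac12\log N\rfloor$. We find a prior $\D$ such that, for every IC protocol with ex ante communication $C$,
\begin{equation}\label{eq:exante}
\Rev(\D)\ge2H+\gamma(\ell-1)-\varepsilon,\qquad
\text{revenue of the protocol}\le2H+\varepsilon+2^\ell C/k .
\end{equation}
The first statement follows from designs (a)--(d) with $\ell=2$ and $\varepsilon=1/8$. The second follows from design (e), where $H=1$, with $\ell$ large in terms of $\rho$.

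\paragraph{Construction}
Draw $\sigma(1),\dots,\sigma(N)\in[\ell]$ independently, with $\Pr[\sigma(j)=t]=2^{-t}$ for $t<\ell$ and $\Pr[\sigma(j)=\ell]=2^{1-\ell}$. Let $\D$ be uniform over the types $2^{\sigma(j)}v_j$.

\paragraph{A mechanism with high revenue}
Let $p_t=2h+\gamma(2^t-2)$. For each $j$ with $\sigma(j)<\ell$, offer $q_j$ at price $p_{\sigma(j)}$. For the types with $\sigma(j)=\ell$, offer the grand bundle at price $p_\ell+2^\ell(H-h)$.

A type of scale $t$ gets utility $2^th-p_t=(2^t-2)(h-\gamma)\ge0$ from the line meant for him. Another type's lottery gives him at most $2^t(h-\gamma)-2h$, which is smaller. The grand bundle gives him at most $2^th-p_\ell\le 2^th-p_t$. So the mechanism is truthful. Since $\E\,2^{\sigma(j)}=\ell+1$, each type's payment has mean $2H+\gamma(\ell-1)$ over the choice of $\sigma$. The payments are independent and $O(H)$, so by Hoeffding's inequality the first part of~\eqref{eq:exante} holds with probability $1-o(1)$.

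\paragraph{The sketch of a protocol}
Cut a protocol that has a null strategy at depth $k$. For a leaf $z\in Z$ with bundle $S_z$ and payment $P_z$, put $\alpha_z=\omega_z$ and $\beta_{z,t}=-\omega_zP_z$. For an open node $z$, put $\alpha_z=0$ and $S_z=\emptyset$, and let $\beta_{z,t}$ be $\omega_z$ times the supremum of the utilities that a buyer with set function $2^tf$ can get in the subtree of $z$. The \emph{sketch} consists of these data and the labeled tree above the frontier. It determines the numbers
\[
U_t(j)=\max_{\text{strategies }s}\ \sum_{z\in Z\text{ consistent with }s}\bigl(\alpha_z2^tv_j(S_z)+\beta_{z,t}\bigr),\qquad t\in[\ell],\ j\in[N].
\]
The null strategy shows that $U_t(j)\ge0$. Since $f\le v_j$, the number $U_t(j)$ is at most the supremum utility of $2^tv_j$ in the protocol, which is at most $2^tH$. Since $v_j\le f+1$, a strategy with lottery $q$, expected payment $P$, and probability $\tau$ of reaching an open node satisfies
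\begin{equation}\label{eq:sketch}
U_t(j)\ge2^t(v_j(q)-\tau)-P\qquad\text{for all }t .
\end{equation}

Define $W_j(t)=U_{t+1}(j)-2U_t(j)$ for $t<\ell$, and $W_j(\ell)=2^\ell H-U_\ell(j)$. Suppose that the protocol is IC for $\D$. Let $t=\sigma(j)$, and let $q,P,\tau$ describe the suggested strategy of type $j$. Then $2^tv_j(q)-P\ge U_t(j)$. Combining this with~\eqref{eq:sketch} at $t+1$ if $t<\ell$, or with $v_j(q)\le H$ if $t=\ell$, gives $P\le W_j(t)+2^\ell\tau$. Averaging over $j$ and using (F1),
\begin{equation}\label{eq:W}
\text{revenue}\le\frac1N\sum_jW_j(\sigma(j))+2^\ell C/k .
\end{equation}
For a fixed sketch, the expectation over $\sigma$ telescopes: $\E\,W_j(\sigma(j))=2H-U_1(j)\le2H$.

\paragraph{Counting sketches}
The summand of $z$ in $U_t(j)$ is at most $\omega_z2^\ell H$, and the weights of the frontier nodes consistent with a strategy sum to one. So we may raise every $\beta_{z,t}$ that is below $-2^\ell H$ to that value. A sum containing a raised term is at most zero, and hence no $U_t(j)$ changes.

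Now round each $\alpha_z$ and $\beta_{z,t}$ to $O(k+\log H)$ bits, so that every $W_j(t)$ changes by at most $\varepsilon/3$. The collection of rounded sketches does not depend on $\sigma$, and has size $\exp(O(\sqrt N(n+\log N)))$. For each of them, the rounded variables $W_j(\sigma(j))$ are independent, have absolute value $O(H)$, and have mean at most $2H+\varepsilon/3$. By Hoeffding's inequality, their average exceeds $2H+2\varepsilon/3$ with probability $\exp(-\Omega(N/H^2))$. Since $N\ge2^{\Omega(n)}$ and $H\le n(n+1)$, a union bound and~\eqref{eq:W} give the second part of~\eqref{eq:exante} for all protocols at once, with probability $1-o(1)$.
\end{proof}

\section{Communication lower bound for unit-demand valuations with independent items}\label{sec:independent}

\begin{theorem}\label{thm:independent}
There is a finitely supported product prior $\D$ over unit-demand valuations on $n$ items such that every IC auction protocol with revenue $\Rev(\D)$ has expected communication $\Omega(n)$.
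\end{theorem}

Theorem~\ref{thm:general} gives the matching upper bound. In this section a type is a vector of item values. For a vector $x$ of probabilities, caps or bonuses we write $x(S)=\sum_{i\in S}x_i$. We may assume that $n=8r+2$, because additional items can be given value zero and deleted from all leaves.

\subsection{The hard prior}

\paragraph{Items and caps}
There is a set $G$ of $8r$ \emph{regular} items, and there are two \emph{fillers} $a,b$. By Lemma~\ref{lem:code} with $m=2r$, there are sets $T_1,\dots,T_N\subseteq G$ with
\[
N\ge e^{r/4},\qquad|T_j|=2r,\qquad|T_i\cap T_j|\le r-1\quad(i\ne j).
\]
Define the \emph{caps} $c^*_i=1/(2r)$ for $i\in G$, and $c^*_a=c^*_b=1/2$.

Let $\cL$ consist of $\{a,b\}$ and of all sets made of one filler and $r$ regular items. Every $L\in\cL$ has $c^*(L)=1$. Suppose that $x(L)=0$ for all $L\in\cL$. Exchanging regular items shows that $x$ has a constant value $g$ on $G$. Then $x_a=x_b=-rg$ and $x_a+x_b=0$, so $x=0$. Thus $\sum_{L\in\cL}|x(L)|$ is a norm, and we can fix $\kappa\in(0,4^{-n}]$ with
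\begin{equation}\label{eq:kappa}
\tfrac12\,4^{-n}\sum_{L\in\cL}|x(L)|\ge\kappa\|x\|_1\qquad\text{for all }x\in\R^n .
\end{equation}

\paragraph{Parameters}
Let $s_0=1$. For $j=1,\dots,N$ let $\pi_j=1/(2^{j+3}ns_{j-1})$ and $s_j=4^n\pi_j^{-2r}$. Then
\begin{equation}\label{eq:scales}
s_j>4^ns_{j-1},\qquad\sum_jn\pi_js_{j-1}\le\tfrac18 .
\end{equation}
Let $\delta=\kappa/(100s_N)$ and $\eta=\kappa\delta/(3s_N)$. We will use
\begin{equation}\label{eq:eta}
3\eta s_N=\kappa\delta,\qquad\eta s_N<\frac1{2r},\qquad\frac\eta8>4\delta^2 .
\end{equation}

\paragraph{Ordinary types}
We first define a product prior $\D^0$.
\begin{itemize}
\item A filler has value $0$ with probability $\delta$, and value $1$ otherwise.
\item A regular item $i$ has value $0$ with probability $1/2$. For each $j$ with $i\in T_j$, it has value $1+\eta s_j$ with probability $\pi_j$. With the remaining probability, which is at least $1/4$, it has value $1$.
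\end{itemize}
Types in the support of $\D^0$ are \emph{ordinary}. Their values are at most $2$. From now on $\E$ and $\Pr$ refer to $\D^0$.

Write an ordinary type as $v=\one_L+\eta w$, where $L$ is the set of items of positive value, which we call \emph{live}, and $w$ is the vector of \emph{bonuses}. If $w=0$, the \emph{level} of $v$ is $0$. Otherwise the level is the $j$ with $\max_iw_i=s_j$, and the \emph{top set} of $v$ is $T=\{i:w_i=s_j\}\subseteq T_j$. Define
\[
\varphi(v)=s_j\cdot\frac{\max\{|T|-r,0\}}{2r}
\]
if $v$ has level $j\ge1$ and a live filler, and $\varphi(v)=0$ otherwise.

The types that will need long communication are among $t_j=\one_{[n]}+\eta s_j\one_{T_j}$, $j\in[N]$. They have $\varphi(t_j)=s_j/2$. The definitions give
\begin{equation}\label{eq:probs}
\Pr[v=t_j]\ge\frac1{s_j},\qquad\Pr[\text{level }j]\le n\pi_j,\qquad\Pr[v=\one_S]\ge\delta4^{-n}\ \text{ if $S$ contains a filler}.
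\end{equation}

\paragraph{High values}
Let $\theta_L$ be $1$, $1/2$ or $0$ according to whether $c^*(L)$ is less than, equal to, or greater than $1$. Put
\[
\lambda_i=\E\bigl[\theta_L\one[i\in L]\bigr]\in[0,1],\qquad\Lambda=\sum_i\lambda_i .
\]
Let $M\ge10$ be sufficiently large in terms of all the parameters above. To sample from $\D$, sample from $\D^0$ and then, independently for each $i$, replace the value of item $i$ by $M$ with probability $\lambda_i/M$. This is a finitely supported product prior.

\paragraph{Interpretation}
Suppose that the largest probability with which an ordinary type gets item $i$ is $c_i$. A buyer with value $M$ for that item can imitate this type, which costs the seller about $\lambda_ic_i$. Apart from bonuses, an ordinary type pays at most $\min\{1,c(L)\}$. So the seller's first concern is to maximize
\[
F(c)=\E\min\{1,c(L)\}-\lambda\cdot c .
\]
We chose $\lambda$ to make $c^*$ a sharp maximum. The bonuses are too small to move the seller away from $c^*$. They are still large enough that she can neglect the event, of probability $\delta^2$, that neither filler is live.

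\begin{claim}\label{claim:sharp}
For every $c\in\R^n$, we have $F(c)\le F(c^*)-\kappa\delta\|c-c^*\|_1$.
\end{claim}

\begin{proof}
Let $x=c-c^*$. By concavity, $\min\{1,c(L)\}\le\min\{1,c^*(L)\}+\theta_Lx(L)$ for every $L$. If $c^*(L)=1$, the slack in this inequality is exactly $|x(L)|/2$. Take expectations and note that $\E[\theta_Lx(L)]=\lambda\cdot x$. Each member of $\cL$ is the live set with probability at least $\delta4^{-n}$, so~\eqref{eq:kappa} finishes the proof.
\end{proof}

\subsection{A mechanism that collects every surcharge}

\begin{claim}\label{claim:good}
$\Rev(\D)\ge\Lambda+F(c^*)+\eta\,\E\varphi-\delta^2-O(n^2/M)$.
\end{claim}

\begin{proof}
All our lotteries allocate at most one item, so we describe them by vectors of probabilities. Let $Q=\{q:0\le q\le c^*,\ q([n])\le1\}$. The menu has three kinds of lines.
\begin{itemize}
\item \emph{Basic lines:} any $q\in Q$ with $q(G)\le1/2$, at price $q([n])$.
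\item \emph{$(j,T)$-lines,} for $j\in[N]$ and $T\subseteq T_j$ with $|T|>r$: any $q\in Q$ that equals $1/(2r)$ on $T$ and $0$ on $G\setminus T$. The price is $q([n])$ plus a \emph{surcharge} of $\eta s_j(|T|-r)/(2r)$.
\item \emph{Expensive lines:} item $i$ with certainty, at price $M(1-c_i^*)-2$.
\end{itemize}
The menu is compact and contains the null line. Assign to each type a line of highest price among those that maximize his utility.

\paragraph{Ordinary types}
Let $v=\one_L+\eta w$ have a live filler. Expensive lines cost at least $3$, so he does not take one. His utility from any other line is
\[
\eta\,w\cdot q-q([n]\setminus L)-\text{surcharge}.
\]
His line puts no mass outside $L$. Indeed, a $(j,T)$-line with $T\not\subseteq L$ has utility at most $\eta s_N-1/(2r)<0$, and in all other cases such mass can be deleted at a gain. Raising a coordinate in $L$ while keeping the surcharge raises the price and does not lower the utility. So no such move is possible from his line within its family.

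A live filler can take mass $1/2$. Hence, if his line is a $(j,T)$-line, it has total mass $1$. If it is basic and has total mass below $1$, then all live fillers are at their caps. This forces $q(G)<1/2$, so all live regular items are at their caps too. In every case he pays at least $\min\{1,c^*(L)\}$.

Suppose further that $v$ has level $j$ and top set $T$ with $|T|>r$. A $(j,T)$-line of mass $1$ supported on $L$ gives him utility $\eta s_j/2$. No line gives more:
\begin{itemize}
\item A basic line has $w\cdot q\le s_j/2$.
\item An $(i,T')$-line with $i\ge j$ gives at most $\eta\bigl(s_j|T'|-s_i(|T'|-r)\bigr)/(2r)\le\eta s_j/2$.
\item An $(i,T')$-line with $i<j$ has $|T'\cap T|\le r-1$. So $w(T')\le(r-1)s_j+2rs_{j-1}\le rs_j$, and $w\cdot q\le s_j/2$.
\end{itemize}
Thus he pays at least $1+\eta\varphi(v)$. Types with no live filler have probability $\delta^2$, so the revenue on $\D^0$ is at least
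\[
\E\min\{1,c^*(L)\}+\eta\,\E\varphi-\delta^2 .
\]

\paragraph{Types with one high value}
Suppose that only item $i$ has value $M$. Its expensive line gives utility $Mc_i^*+2$, and no other line gives more. So the buyer pays at least $M(1-c_i^*)-2$. Under $\D$, this case has probability at least $(1-n/M)\lambda_i/M$, and with probability at least $1-n/M$ no value is replaced. Adding up the contributions proves the claim.
\end{proof}

\subsection{An optimal protocol must collect every surcharge}

Fix an IC auction protocol with revenue $\Rev(\D)$. It may allocate bundles of several items. For a type $v$, let $q_i^v$ be the probability that he receives a nonempty bundle in which $i$ is his favorite item, with ties broken by index. Let $p^v$ be his expected payment and $u^v=v\cdot q^v-p^v\ge0$ his utility. By playing the strategy of another type $y$, he gets value at least $v\cdot q^y$. Hence
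\begin{equation}\label{eq:IC}
u^v\ge v\cdot q^y-p^y .
\end{equation}
For an ordinary type $v=\one_L+\eta w$, define his \emph{normalized surcharge}
\[
\beta(v)=\frac{p^v-q^v(L)}{\eta}=w\cdot q^v-\frac{u^v}{\eta}.
\]

\begin{claim}\label{claim:must}
$\beta(t_j)\ge s_j/4$ for every $j\in[N]$.
\end{claim}

\begin{proof}
Let $c_i$ be the maximum of $q^v_i$ over ordinary types $v$, and let $\Delta=\|c-c^*\|_1$. Every ordinary type has $q^v(L)\le\min\{1,c(L)\}$. A \emph{witness} is a type $\one_S$, where $S$ consists of one filler and at most $r$ regular items. Let $\xi\ge0$ be the maximum of $\min\{1,c(S)\}-q^y(S)$ over witnesses $y=\one_S$.

\paragraph{Revenue apart from surcharges}
Suppose that only item $i$ has value $M$. Ordinary types pay at most $2$, so by~\eqref{eq:IC} this buyer has utility at least $Mc_i-2$. He therefore pays at most $M(1-c_i)+2$. Types with several high values have probability at most $n^2/M^2$ and pay at most $M$. So the revenue is at most
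\[
\E p^v+\Lambda-\lambda\cdot c+O(n^2/M).
\]
By~\eqref{eq:probs}, each witness has probability at least $\kappa\delta$. Hence $\E p^v\le\E\min\{1,c(L)\}-\kappa\delta\xi+\eta\,\E\beta$. With Claim~\ref{claim:sharp}, this gives
\begin{equation}\label{eq:upper}
\Rev(\D)\le\Lambda+F(c^*)-\kappa\delta(\Delta+\xi)+\eta\,\E\beta+O(n^2/M).
\end{equation}

\paragraph{Bounding the surcharges}
Types of level $0$ have $\beta\le0$, and all ordinary types have $\beta\le s_N$. Now let $v$ have level $j\ge1$, top set $T$, and a live filler $e$. Choose $R\subseteq T$ with $|R|=\min\{|T|,r\}$, and consider the witness $y=\one_{R\cup\{e\}}$. Since $c^*(R\cup\{e\})\le1$, we have
\[
q^y(R\cup\{e\})\ge\frac{|R|}{2r}+\frac12-\Delta-\xi .
\]
Also $q^y_e\le c_e\le1/2+\Delta$. Since $v\ge y+\eta s_j\one_R$ and $u^y\ge0$, inequality~\eqref{eq:IC} gives
\[
\frac{u^v}{\eta}\ge s_j\,q^y(R)\ge s_j\Bigl(\frac{|R|}{2r}-2\Delta-\xi\Bigr).
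\]
On the other hand, $w\cdot q^v\le s_jc(T)+s_{j-1}\le s_j\bigl(|T|/(2r)+\Delta\bigr)+s_{j-1}$. Subtracting,
\begin{equation}\label{eq:beta}
\beta(v)\le\varphi(v)+s_{j-1}+3s_N(\Delta+\xi).
\end{equation}

\paragraph{Comparison}
Suppose that $\beta(t_j)<s_j/4$ for some $j$. Then~\eqref{eq:beta} has slack at least $s_j/4$ at the type $t_j$, whose probability is at least $1/s_j$. Taking expectations and using~\eqref{eq:scales} and~\eqref{eq:probs},
\[
\E\beta\le\E\varphi+\tfrac18+3s_N(\Delta+\xi)+\delta^2s_N-\tfrac14 .
\]
Here $\delta^2s_N$ accounts for the types with no live filler. Substitute this in~\eqref{eq:upper}. By~\eqref{eq:eta} the terms with $\Delta+\xi$ cancel, and
\[
\Rev(\D)\le\Lambda+F(c^*)+\eta\,\E\varphi-3\delta^2+O(n^2/M).
\]
The constants in the $O(\cdot)$ terms are absolute. For large $M$ this contradicts Claim~\ref{claim:good}.
\end{proof}

\subsection{Finishing the proof: each scale needs its own edge}

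\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Let $C$ be the expected communication of the protocol. Its revenue is positive, so $C\ge1$. Cut it at depth $k=\lceil8C\rceil$.

We compare each $t_j$ with the type $t_0=\one_{[n]}$. On every bundle, the value of $t_j$ exceeds that of $t_0$ by an amount between $0$ and $\eta s_j$. For a node $z$, let $A_z$ be the supremum of the utilities that $t_0$ can get in the subtree of $z$.

Suppose that the strategy of $t_j$ is consistent with $z$. Then $A_z$ is finite by (F2). Let $D_j^z$ be $A_z$ minus the utility that $t_0$ gets by continuing from $z$ as $t_j$ does. We claim that
\begin{equation}\label{eq:regret}
0\le D_j^z\le\eta s_j,\qquad\text{and }D_j^z=0\text{ if $z$ is a leaf}.
\end{equation}
Only the upper bound needs proof. By (F2) this continuation is optimal for $t_j$, so it gives $t_j$ utility at least $A_z$. It gives $t_0$ at most $\eta s_j$ less.

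At the root, $t_0$ gets utility $q^{t_j}([n])-p^{t_j}=-\eta\beta(t_j)$ from the strategy of $t_j$. The null strategy shows that $A_{\mathrm{root}}\ge0$. So Claim~\ref{claim:must} gives
\begin{equation}\label{eq:root}
\eta s_j/4\le D_j^{\mathrm{root}}\le\eta s_j .
\end{equation}

Let $E_j$ be the set of edges that $t_j$ takes with positive probability out of Buyer's nodes of depth less than $k$. Define the \emph{toll} of such an edge $(z,z')$ to be $\omega_z(A_z-A_{z'})$. Tolls are non-negative, and the toll of an edge does not depend on $j$. At a node of Chance, $A_z$ is the weighted average of the values at its children, since strategies in different subtrees are chosen separately. The same is then true of $D_j^z$. At a Buyer's node where $t_j$ moves from $z$ to $z'$, we have $D_j^z=A_z-A_{z'}+D_j^{z'}$. Expanding from the root down to the frontier,
\[
D_j^{\mathrm{root}}=\sum_{e\in E_j}\mathrm{toll}(e)+\sum_{\substack{z\in Z\\\text{consistent with }t_j}}\omega_zD_j^z .
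\]
By~\eqref{eq:regret} and (F1), the last sum lies between $0$ and $\eta s_jC/k\le\eta s_j/8$. By~\eqref{eq:root}, the tolls in $E_j$ therefore add up to a number in $[\eta s_j/8,\ \eta s_j]$. Since $|E_j|<2^k$, some edge of $E_j$ has its toll in the interval
\[
[\,2^{-k-3}\eta s_j,\ \eta s_j\,].
\]

If $k+3>2n$, then $C=\Omega(n)$. Otherwise these $N$ intervals are pairwise disjoint by~\eqref{eq:scales}, so the top $k$ levels of the tree contain $N$ distinct edges. Hence $2^{k+1}\ge N\ge e^{r/4}$, and again $C=\Omega(n)$.
\end{proof}

\end{document}
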